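\documentclass[a4paper,twoside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Gal}{Gal}

\title[Galois groups of random compositions in odd degree]{Large Galois groups for random compositions of $x^d+c$ in odd degree}
\author{Claude}
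\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P15; Secondary: 11R32, 37P05, 37P25, 60J10.}

\begin{document}
\begin{abstract}
Given two or more polynomials $x^d+c_i$ over a number field $K$, we study the splitting fields of their random compositions. Suppose that $d$ is odd and $K$ has a real place, or that every prime factor of $d$ exceeds $[K:\Q]+1$. We prove that almost every stable sequence has a maximal Galois subextension at every level where the critical value is new, apart from a set of levels of density zero. Earlier work of Doyle and Hindes gave infinitely many maximal levels, in large degree and assuming the $abc$-conjecture. Our proof is unconditional and makes no integrality assumption; it replaces the $abc$-conjecture with a spectral gap for a random walk modulo primes. As applications, we prove the analog in every odd degree of a conjecture of Doyle, Healey, Hindes, and Jones, and we compute the density of the primes dividing a random orbit.
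\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a number field and let $G=\langle x^d+c_1,\dots,x^d+c_s\rangle$ be a semigroup of polynomials over $K$ under composition. A basic expectation in arithmetic dynamics is that the irreducible elements of $G$ usually have Galois groups nearly as large as their shape allows; see \cite{JonesSurvey} for $s=1$ and \cite{DHHJ,Hindes} for $s\geq2$. The standard way to confirm this is to find a new prime that divides a critical value exactly once. Apart from special families such as those of Stoll \cite{Stoll}, control of these exponents has come from the $abc$-conjecture \cite{GNT}.

Doyle and Hindes \cite{DHabc} drew three conclusions from the $abc$-conjecture when $d$ is large: a classification of the preperiodic points of $x^d+c$, a construction of many irreducible polynomials in $G$, and a construction of many sequences with large Galois groups. In \cite{DHint} they used linear forms in logarithms to obtain the first two unconditionally for $S$-integral coefficients, the second when $d$ has no small prime factor. Zhang \cite{Zhang} has since proved uniform boundedness of preperiodic points for each fixed $K$ and $d\geq4$. To our knowledge, the third conclusion has remained conditional. In this paper we prove an unconditional theorem on these Galois groups, for arbitrary coefficients and for the following degrees.

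\begin{defin}
A prime $\q$ of $K$ is a \emph{permutation prime} if $x\mapsto x^d$ permutes its residue field, that is, if $\gcd(d,N\q-1)=1$. We write $\delta(K,d)$ for the density of such primes, and we call $d\geq3$ \emph{admissible} for $K$ if $\delta(K,d)>0$.
\end{defin}

\begin{remark}\label{rem:admissible}
By the Chebotarev density theorem, $\delta(K,d)$ is the proportion of elements $a$ of $\Gal(K(\mu_d)/K)\subseteq(\Z/d\Z)^\times$ with $\gcd(a-1,d)=1$. Thus $d$ is admissible if it is odd and $K$ has a real place: take $a=-1$. It is also admissible if every prime $p|d$ exceeds $[K:\Q]+1$. Indeed, the subgroup has some index $e\leq[K:\Q]$, and we may take for $a$ the $e$th power of a common primitive root of these primes. Conversely, if $d$ is admissible, then $d$ is odd and $x\mapsto x^d$ is injective on $K$.
\end{remark}

From now on $s\geq2$ and the $c_i$ are distinct. Let $\gamma=(\theta_1,\theta_2,\dots)$ be a sequence of independent random generators, each equal to $x^d+c_i$ with a fixed probability $\nu_i>0$. Put $\gamma_n=\theta_1\circ\dots\circ\theta_n$, with $\gamma_0(x)=x$, and let $K_n$ be the splitting field of $\gamma_n$ over $K$.

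\begin{defin}
The sequence $\gamma$ is \emph{stable} if every $\gamma_n$ is irreducible over $K$. A level $n\geq2$ is \emph{maximal} if $[K_n:K_{n-1}]=d^{d^{n-1}}$. A level $n$ is \emph{fresh} if $\gamma_n(0)\neq\gamma_m(0)$ for all $0\leq m<n$.
\end{defin}

In a stable sequence only a fresh level can be maximal. Our main theorem says that this is almost always the only obstruction.

\begin{thm}\label{thm:main}
Let $K$ be a number field, let $d$ be admissible for $K$, and let $c_1,\dots,c_s\in K$ be distinct, with $s\geq2$. Then the following statements hold for almost every stable sequence $\gamma$:
\begin{enumerate}
\item[\textup{(1)}] All but $O(N/\log\log N)$ of the fresh levels $n\leq N$ are maximal.
\item[\textup{(2)}] The set of maximal levels has natural density
\[\rho:=\Pr\big[\theta_j\circ\dots\circ\theta_1(0)\neq0\ \text{for all}\ j\geq1\big]>0.\]
In particular, it has density one unless some element of $G$ fixes $0$.
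\end{enumerate}
\end{thm}

For example, every element of $\langle x^3+2,x^3+6\rangle$ is Eisenstein at $2$, so almost every sequence in this semigroup is maximal over $\Q$ at a set of levels of density one. By comparison, \cite[Theorem 1.14]{DHabc} assumes the $abc$-conjecture, takes $d$ and the heights of the $c_i$ to be large, and shows that with positive probability $\gamma$ is stable and has infinitely many maximal levels.

Doyle, Healey, Hindes, and Jones \cite[Conjecture 1.2]{DHHJ} conjectured this last conclusion for $K=\Q$ and $d=2$, whenever there are at least three generators and two of them are irreducible. We prove the corresponding statement in every odd degree.

\begin{thm}\label{thm:Q}
Let $K=\Q$, let $d\geq3$ be odd, and let $c_1,\dots,c_s\in\Q$ be distinct. Assume that two of the generators of $G$ are irreducible, or that one is irreducible and $s\geq5$. Then, with positive probability, $\gamma$ is stable and its maximal levels have density $\rho>0$.
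\end{thm}

The stability assertion is a counterpart for rational coefficients of the results for integers in \cite{BBHQS}. Over a general number field, we can instead take stability from \cite{DHint}. Below, $h$ is the absolute logarithmic Weil height, and $\mathfrak o_{K,S}$ is the ring of $S$-integers for a finite set of places $S$ containing the archimedean ones.

\begin{cor}\label{cor:integral}
There is a constant $M(K,S)$ with the following property. Suppose that $s\geq3$, that $c_i\in\mathfrak o_{K,S}$ and $h(c_i)>\log3$ for all $i$, that every prime $p|d$ exceeds $M(K,S)$, and that $G$ contains an irreducible polynomial. Then, with positive probability, $\gamma$ is stable and its maximal levels have density $\rho>0$.
\end{cor}

\begin{proof}
For $M(K,S)$ large, $d$ is admissible by Remark \ref{rem:admissible}. Under the stated hypotheses, \cite[Theorem 1.5 and Remark 1.6]{DHint} then provide $u\in G$ such that $u\circ g$ is irreducible for all $g\in G$. Every sequence beginning with a word for $u$ is stable, and Theorem \ref{thm:main} applies.
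\end{proof}

We deduce Theorem \ref{thm:main} from a statement that does not involve irreducibility. Call $\q$ a \emph{simple primitive divisor} at level $n$ if $\q\nmid d$, the $c_i$ are $\q$-integral, $v_\q(\gamma_n(0))=1$, and $v_\q(\gamma_m(0))=0$ for $1\leq m<n$.

\begin{thm}\label{thm:primitive}
Keep the hypotheses of Theorem \ref{thm:main}. For almost every $\gamma$ with $\gamma_m(0)\neq0$ for all $m\geq1$, all but $O(N/\log\log N)$ of the fresh levels $n\leq N$ have a simple primitive divisor.
\end{thm}

As another application, we determine how many primes divide a random orbit; compare \cite{HJM,JonesDensity} for a single map and \cite[Theorem 1.5]{DHHJ} for quadratic sequences.

\begin{cor}\label{cor:density}
Keep the hypotheses of Theorem \ref{thm:main}. For almost every stable $\gamma$ and every $a\in K$, the primes of $K$ dividing a nonzero term of $(\gamma_n(a))_{n\geq1}$ have density $\delta(K,d)$. When $K=\Q$, this density is $\prod_{p|d}\frac{p-2}{p-1}$.
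\end{cor}

The idea behind Theorem \ref{thm:primitive} is to look for primitive divisors that are very small compared to $\gamma_n(0)$. Modulo a permutation prime $q$, the unique root of $\gamma_n$ performs a random walk, and $q$ divides $\gamma_n(0)$ when the walk is at $0$. (Random walks modulo primes were applied to a different model of random polynomials in \cite{BV}.) Walks of our kind were studied by Chatterjee and Diaconis \cite{CD}, and He \cite{He} bounded their mixing time by $q^{1+o(1)}$. This is too slow for us, since a typical walk first visits $0$ after about $q$ steps. We show that $q^{o(1)}$ steps suffice, also modulo $qq'$ and $q^2$, and then apply Tur\'an's second moment method.

\begin{remark}
Our results fall short of what one expects in two ways. First, we do not prove that the Galois group has finite index in the iterated wreath product, which would require all but finitely many levels to be maximal. In particular, we do not recover the finite index sequences that are constructed conditionally in \cite{DHabc}. Second, even degrees are never admissible, so we do not settle the original quadratic conjecture of \cite{DHHJ}.
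\end{remark}

The paper is organized as follows: Section \ref{sec:gap} establishes the spectral gap, Section \ref{sec:primitive} contains the proof of Theorem \ref{thm:primitive}, and Section \ref{sec:galois} treats Galois groups, prime divisors of orbits, and stability over $\Q$.

\section{Expansion modulo permutation primes}\label{sec:gap}
We first fix notation. In this section $d\geq3$ is odd, and implied constants depend only on $d$. We consider moduli $m=q$, $qq'$, or $q^2$, where $q\neq q'$ are primes with
\[\gcd(d,q(q-1))=\gcd(d,q'(q'-1))=1.\]
Define $\phi:\Z/m\Z\to\Z/m\Z$ by $\phi(x)=x^d$, except that $\phi(x)=dx$ when $m=q^2$ and $q|x$. Then $\phi$ is a permutation. Given a unit $b\in\Z/m\Z$, set
\[A(x)=x+b\qquad\text{and}\qquad B=\phi^{-1}\circ A\circ\phi.\]
For a complex function $g$ on a finite set, $\|g\|$ is the $L^2$-norm for the uniform probability measure. We use the seminorm
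\[\Delta(g)=\big(\|g\circ A-g\|^2+\|g\circ B-g\|^2\big)^{1/2}\leq3\|g\|.\]
If $w$ is a word of length $r$ in $A$ and $B$, then $\|g\circ w-g\|\leq r\Delta(g)$. We say that a finite set with permutations $A,B$ \emph{has gap $\epsilon$} if $\Delta(g)\geq\epsilon\|g\|$ for all $g$ of mean zero.

\begin{thm}\label{thm:gap}
There is a constant $C=C(d)$ such that $\Z/m\Z$ has gap $\exp(-C\sqrt{\log m})$ whenever every prime factor of $m$ exceeds $\exp(C\sqrt{\log m})$.
\end{thm}

The hypothesis forces $\log m>C^2$, so by enlarging $C$ we may assume that $m$ is large. The proof plays a trace bound against a multiplicity bound, a strategy due to Sarnak and Xue \cite{SX}. Words in $A$ and $B$ are algebraic functions of small degree, so that two of them rarely agree; this limits the number of almost invariant functions. On the other hand, rescaling the variable turns one almost invariant function into many.

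For $\bn=(n_1,\dots,n_k)\in\Z^k$, let $w_\bn=B^{n_k}\circ A\circ\dots\circ B^{n_1}\circ A$. Modulo $q$, we have $w_\bn(x_0)=x_k$, where
\begin{equation}\label{eq:recursion}
x_i^d=(x_{i-1}+b)^d+n_ib\qquad(1\leq i\leq k).
\end{equation}
We solve the same recursion in $\F_q((1/X))$ by setting $X_0=X$ and
\[X_i=(X_{i-1}+b)\big(1+n_ib\,(X_{i-1}+b)^{-d}\big)^{1/d},\]
using the binomial series, and we write $W_\bn=X_k$. The next two lemmas serve as a weak substitute, modulo $q$, for White's theorem \cite{White} that $x+1$ and an odd prime power map generate a free group.

\begin{lem}\label{lem:agree}
If $W_\bn\neq W_{\bn'}$, then $w_\bn$ and $w_{\bn'}$ agree at no more than $d^{2k}$ points of $\F_q$.
\end{lem}

\begin{proof}
Let $X_i'$ be the series attached to $\bn'$, and let $E\subset\F_q((1/X))$ be generated over $\F_q(X)$ by all the $X_i$ and $X_i'$. Then $[E:\F_q(X)]\leq d^{2k}$, and $E$ is reached by a tower of extensions $F(y)/F$ with $y^p=u\in F$ for primes $p|d$.

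We claim that above each place $v$ of $F$ with residue field $\F_q$ there is a place of $F(y)$ with residue field $\F_q$. If $u$ is a $p$th power in $F$, then $y\in F$, because $\F_q((1/X))$ has no nontrivial $p$th root of unity. Otherwise $Y^p-u$ is irreducible over $F$. In that case, either $p\nmid v(u)$ and $v$ is totally ramified, or $p|v(u)$ and $Y^p-u$ has a root in $F_v$ by Hensel's lemma. The claim follows.

Hence every $x\in\F_q$ lies below a place of $E$ with residue field $\F_q$. The $X_i$ are integral over $\F_q[X]$, and their values at this place satisfy \eqref{eq:recursion}. Thus $W_\bn$ takes the value $w_\bn(x)$ there, and likewise for $\bn'$. So distinct points of agreement give distinct zeros of $W_\bn-W_{\bn'}$. At a pole $v$ of $X$, induction gives $v(X_i)=v(X_i')=v(X)$. Therefore the polar divisor of $W_\bn-W_{\bn'}$ is bounded by that of $X$, which has degree $[E:\F_q(X)]$.
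\end{proof}

\begin{lem}\label{lem:many}
Let $k\geq1$ and $L$ be integers with $4k(d+k)\leq L<q$. Then there is a set $\cN_q\subseteq\{1,\dots,L\}^k$ with at least $\frac34L^k$ elements on which $\bn\mapsto W_\bn$ is at most $(d+k)^k$-to-one.
\end{lem}

\begin{proof}
Regard the $n_i$ as indeterminates. Give them weight $d$, and give $X$ weight $1$. By induction, every monomial in $X_i$ has weight at most $1$. So for $j\geq1$, the coefficient $P_j(\bn)$ of $X^{-j}$ in $W_\bn$ is a polynomial of degree at most $(j+1)/d$. Modulo the square of the ideal $(n_1,\dots,n_k)$, we have
\[W_\bn\equiv X+kb+\frac bd\sum_{i=1}^kn_i(X+ib)^{1-d},
\qquad\text{so}\qquad
P_{d-1+r}\equiv\frac bd\binom{1-d}{r}\sum_{i=1}^k(ib)^rn_i.\]
Since $q>d+k$, the binomial coefficients with $0\leq r<k$ are nonzero in $\F_q$, and the elements $ib$ are distinct. By Vandermonde's formula, the Jacobian determinant $J$ of $(P_{d-1},\dots,P_{d+k-2})$ is nonzero at the origin. Its degree is at most $k(d+k)$, so the Schwartz--Zippel lemma shows that it vanishes on at most a quarter of $\{1,\dots,L\}^k$. Let $\cN_q$ be the set of remaining points. Each of them is an isolated point of its fiber under $(P_{d-1},\dots,P_{d+k-2})$, and a fiber has at most $(d+k)^k$ isolated points by B\'ezout's inequality.
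\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:gap} for squarefree $m$)]
Put
\[k=\lceil\sqrt{\log m}\,\rceil,\qquad L=3^k(d+k),\qquad M=d^{5k}.\]
If $C$ is large, then so is $k$, and the prime factors of $m$ exceed $L$ and $M$. Let $\cN$ be the intersection of the sets $\cN_q$ over the primes $q|m$, so that $|\cN|\geq L^k/2$. Define
\[\cT g=\frac1{|\cN|}\sum_{\bn\in\cN}g\circ w_\bn.\]
The squared Hilbert--Schmidt norm of $\cT$ is the average, over $\bn,\bn'\in\cN$, of the number of points at which $w_\bn$ and $w_{\bn'}$ agree. By Lemma \ref{lem:many}, the proportion of pairs with $W_\bn=W_{\bn'}$ modulo some prime factor of $m$ is at most $4(d+k)^k/L^k=4\cdot3^{-k^2}\leq4/m$. Applying Lemma \ref{lem:agree} and the Chinese remainder theorem to the other pairs, we get
\begin{equation}\label{eq:HS}
\|\cT\|_{\mathrm{HS}}^2\leq d^{4k}+4.
\end{equation}

Let $\epsilon=(10kLM^{d+1})^{-1}=\exp(-O(k))$. It suffices to rule out a function $g$ of mean zero with $\|g\|=1$ and $\Delta(g)\leq\epsilon$. Given such a function, write
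\[g(x)=\sum_{0<|\xi|<m/2}\hat g(\xi)\,e^{2\pi i\xi b^{-1}x/m},\]
and let $g_0$ be the part of this sum with $|\xi|<m/(2M)$. The other frequencies satisfy $|e^{2\pi i\xi/m}-1|\geq2/M$. Hence $\|g-g_0\|\leq M\epsilon/2$ and $\Delta(g_0)\leq2M\epsilon$.

For a prime $\ell\leq M$, let $D_\ell(x)=\ell x$ and $g_\ell=g_0\circ D_\ell$. We have
\begin{equation}\label{eq:dilation}
D_\ell\circ A=A^\ell\circ D_\ell\qquad\text{and}\qquad D_\ell\circ B=B^{\ell^d}\circ D_\ell,
\end{equation}
so $\Delta(g_\ell)\leq2M^{d+1}\epsilon$. Each $w_\bn$ has length at most $2kL$, and therefore
\begin{equation}\label{eq:lower}
\|\cT g_\ell\|\geq1-M\epsilon/2-4kLM^{d+1}\epsilon\geq1/2.
\end{equation}

We next show that the $g_\ell$ are nearly orthogonal, by an argument in the spirit of K\'atai \cite{Katai}. Let $\sigma_\ell^2=\sum_{\ell|\xi}|\hat g(\xi)|^2$ with $\sigma_\ell\geq0$. A nonzero frequency has at most $\log_2m\leq2k^2$ prime factors, so $\sum_\ell\sigma_\ell^2\leq2k^2$. If $\ell\neq\ell'$ and $\xi,\xi'$ are frequencies of $g_0$, then $\ell\xi\equiv\ell'\xi'\pmod m$ forces $\ell\xi=\ell'\xi'$, whence $\ell'|\xi$ and $\ell|\xi'$. By Cauchy--Schwarz, $|\langle g_\ell,g_{\ell'}\rangle|\leq\sigma_\ell\sigma_{\ell'}$. Thus the Gram matrix of the $g_\ell$ has operator norm at most $1+2k^2$. Together with \eqref{eq:HS} and \eqref{eq:lower}, this gives
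\[\frac{\pi(d^{5k})}4\leq\sum_{\ell\leq M}\|\cT g_\ell\|^2\leq(1+2k^2)\|\cT\|_{\mathrm{HS}}^2\leq(1+2k^2)(d^{4k}+4),\]
where $\pi$ counts primes. This is false for large $k$.
\end{proof}

The degree bound of Lemma \ref{lem:agree} is not available modulo $q^2$. Instead, we climb from $q$ to $q^2$ through two abelian covers. Let $H$ be the group of $(d-1)$st powers in $\F_q^\times$, and let $\lambda=2^{d-1}$. For $x\in\Z/q^2\Z$, define $\kappa(x)\in H$ to be $x^{d-1}\bmod q$ if $q\nmid x$, and $1$ otherwise. Then
\begin{equation}\label{eq:taylor}
\phi(x+qt)=\phi(x)+qt\,d\,\kappa(x)\qquad(t\in\F_q).
\end{equation}
On $\Omega_2=\Z/q^2\Z\times H$, consider the permutations
\[A(x,v)=(Ax,v),\qquad B(x,v)=\Big(Bx,\frac{\kappa(x)}{\kappa(Bx)}v\Big),\qquad D(x,v)=(\lambda x,\lambda v).\]
They descend to $\Omega_1=\F_q\times H$ and to $\Omega_0=\F_q$. The group $\Gamma_1=H$ acts freely on $\Omega_1$ by multiplying $v$, with quotient $\Omega_0$. The group $\Gamma_2=\F_q$ acts freely on $\Omega_2$ by $t\cdot(x,v)=(x+qtv,v)$, with quotient $\Omega_1$. Both actions commute with $A$, $B$, and $D$; for $\Gamma_2$ and $B$ this follows from \eqref{eq:taylor}. As in \eqref{eq:dilation}, we have $D\circ A=A^\lambda\circ D$. We also have $D\circ B=B^{\lambda^d}\circ D$ wherever $x$ and $Bx$ are units, that is, outside a set of measure $2/q$.

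\begin{lem}\label{lem:cover}
Let $q\geq7$, let $i\in\{1,2\}$, and suppose that $\Omega_{i-1}$ has gap $\epsilon\in(0,1]$. If $g$ is a function on $\Omega_i$ of norm one that transforms by a nontrivial character $\psi$ of $\Gamma_i$, then
\[\Delta(g)+q^{-1/2}\gg\epsilon^2/(\log q)^2.\]
\end{lem}

\begin{proof}
Put $\tau=(\Delta(g)+q^{-1/2})/\epsilon^2$. The function $|g|$ descends to $\Omega_{i-1}$, has norm one, and satisfies $\Delta(|g|)\leq\Delta(g)$. Hence $\||g|-1\|\leq2\Delta(g)/\epsilon$. Write $g=|g|u$, where $|u|=1$ everywhere and $u$ transforms by $\psi$. Then $\|g-u\|\leq2\Delta(g)/\epsilon$, and so $\Delta(u)\ll\epsilon\tau$. The relations above give
\[\Delta(u\circ D)\leq\lambda^d\Delta(u)+2\sqrt{2/q}\ll\epsilon\tau.\]
The function $(u\circ D)\bar u$ has modulus one and descends to $\Omega_{i-1}$, and its seminorm is at most $\Delta(u\circ D)+\Delta(u)$. A second use of the gap yields a constant $z$ with $|z|=1$ and $\|u\circ D-zu\|\ll\tau$.

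As in the work of Chung, Diaconis, and Graham \cite{CDG}, the dilation now gives access to long translations:
\[\|u\circ A^{\lambda^j}-u\|=\|u\circ D^j\circ A-u\circ D^j\|\leq2\|u\circ D^j-z^ju\|+\Delta(u)\ll(j+1)\tau.\]
Expanding $n$ in base $\lambda$, we find that $\|u\circ A^n-u\|\ll\tau(\log q)^2$ for $0\leq n<q^2$. Let $u^*$ be the average of these translates. It depends only on $v$, it transforms by $\psi$, and
\[\|u-u^*\|\ll\tau(\log q)^2.\]
If $i=2$, then $u^*=0$ because $\Gamma_2$ does not move $v$, and we are done.

If $i=1$, then $u^*$ is a multiple of the function $\psi(v)$. Let $\chi$ be the nontrivial character of $\F_q^\times$ with $\chi(x^d)=\psi(x^{d-1})$. Apart from two terms of modulus one, $q\langle\psi\circ B,\psi\rangle$ is the sum $\sum_{t\neq0,-b}\chi(t)\bar\chi(t+b)=-1$. Hence $\Delta(\psi)^2\geq2-6/q\geq1$, and so
\[1-\|u-u^*\|\leq\|u^*\|\leq\Delta(u^*)\leq\Delta(u)+3\|u-u^*\|.\]
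Again we conclude that $\tau(\log q)^2\gg1$.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:gap} for $m=q^2$)]
By the squarefree case, $\Omega_0$ has gap $\exp(-O(\sqrt{\log q}))$ for large $q$. The isotypic subspaces for $\Gamma_i$ are orthogonal and are preserved by $A$ and $B$, and the trivial one consists of the functions on $\Omega_{i-1}$. Since $q^{-1/2}$ is negligible in comparison with $\exp(-O(\sqrt{\log q}))$, Lemma \ref{lem:cover} gives a gap of this shape for $\Omega_1$ and then for $\Omega_2$. It remains to restrict to functions of $x$ alone.
\end{proof}

\section{Primitive prime divisors}\label{sec:primitive}
In this section we keep the hypotheses of Theorem \ref{thm:main}, and implied constants may depend on $K$, $G$, and the $\nu_i$. We need one Diophantine fact, a case of the theorem of Siegel and Mahler \cite[Chapter 8]{Lang}: for $e\geq3$ and $c\in K^\times$, the equation
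\begin{equation}\label{eq:thue}
x^e-y^e=c
\end{equation}
has finitely many solutions in $\mathfrak o_{K,S}$. It shows that random orbits spread out in $K$.

\begin{lem}\label{lem:spread}
For each $a\in K$ there is an $\eta>0$ such that $\Pr[\gamma_j(a)=x]\ll_ae^{-\eta j}$ for all $x\in K$ and $j\geq1$. Moreover, $\rho>0$.
\end{lem}

\begin{proof}
The point $\gamma_j(a)$ has the same distribution as $y_j=\theta_j\circ\dots\circ\theta_1(a)$. Choose $S$ so that $a$ and the $c_i$ are $S$-integers. Let $F\ni0$ be the finite set of $S$-integers of height at most some large constant. We may assume that the generators map $\mathfrak o_{K,S}\smallsetminus F$ into itself. We may also assume that $F$ contains both coordinates of every $S$-integral solution of $x^d+c_i=y^d+c_{i'}$ with $i\neq i'$. The generators are injective on $K$, so after cancelling common outer letters we see that distinct words of the same length take distinct values at each point of $\mathfrak o_{K,S}\smallsetminus F$.

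No nonempty finite subset of $K$ is mapped into itself by $G$. Otherwise $x^d+c_1$ and $x^d+c_2$ would both permute it, and it would be invariant under translation by $c_1-c_2$. So every point of $F$ is carried out of $F$ by some word, and $\Pr[y_j\in F]$ decays exponentially. The first claim follows from
\[\Pr[y_j=x]\leq\Pr[y_{\lfloor j/2\rfloor}\in F]+(\max_i\nu_i)^{j/2}.\]
For the second, a shortest path from $0$ out of $F$ does not revisit $0$, and neither does any continuation of it.
\end{proof}

Consider the unramified permutation primes $\q\nmid d$ of degree one at which the $c_i$ are integral and $b:=c_1-c_2$ is a unit. Form a set $\cQ$ by keeping one such prime above each rational prime that has any, and write $q=N\q$. Since $d$ is admissible, $\cQ$ has $\gg x/\log x$ elements of norm at most $x$, for $x$ large. For a large integer $N$, put
\[\cQ_N=\big\{\q\in\cQ:N^2\leq q\leq\exp((\log N)^{3/2})\big\},\qquad
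\Lambda=\sum_{\q\in\cQ_N}\frac1q,\qquad
T=\big\lceil\exp((\log N)^{4/5})\big\rceil.\]
Then $T=N^{o(1)}$, and partial summation gives $\Lambda\asymp\log\log N$.

For distinct $\q,\q'\in\cQ_N$, we identify the residue ring modulo $\q$, $\q\q'$, or $\q^2$ with $\Z/m\Z$. On it we define a Markov chain by
\[z_0=0,\qquad z_n=\phi^{-1}\big(z_{n-1}-\theta_n(0)\big).\]
Modulo $\q$, the element $z_n$ is the unique root of $\gamma_n$ in $\F_q$. Thus $\q|\gamma_n(0)$ if and only if $z_n\equiv0\pmod\q$.

\begin{prop}\label{prop:mixing}
For each of these moduli, all $x,y\in\Z/m\Z$, and all $n\geq T$, the chain passes from $x$ to $y$ in $n$ steps with probability $(1+O(1/N))/m$.
\end{prop}

\begin{proof}
Since $\log m\leq2(\log N)^{3/2}$ and $q\geq N^2$, Theorem \ref{thm:gap} gives a gap $\epsilon=\exp(-2C(\log N)^{3/4})$. The transition operator is $P=VU$, where $Ug=g\circ\phi^{-1}$ and $Vg(x)=\sum_i\nu_ig(x-c_i)$. For any $g$,
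\[\|g\|^2-\|Vg\|^2=\sum_{i<j}\nu_i\nu_j\|g(\cdot-c_i)-g(\cdot-c_j)\|^2\geq\nu_1\nu_2\|g\circ A-g\|^2.\]
Let $g$ have mean zero and put $g_1=Pg$. We apply the inequality to $Ug$, using that $V$ is a contraction commuting with translations, and then to $Ug_1$. This gives
\[\nu_1\nu_2\|g_1\circ A-g_1\|^2\leq\|g\|^2-\|g_1\|^2,\qquad
\nu_1\nu_2\|g_1\circ B-g_1\|^2\leq\|g_1\|^2-\|Pg_1\|^2.\]
Adding these and using $\Delta(g_1)\geq\epsilon\|g_1\|\geq\epsilon\|P^2g\|$, we obtain
\[\|P^2g\|^2\leq(1+\nu_1\nu_2\epsilon^2)^{-1}\|g\|^2.\]
Now take $g=m\mathbf 1_{\{y\}}-1$. Then
\[|P^ng(x)|\leq\sqrt m\,\|P^ng\|\leq m(1+\nu_1\nu_2\epsilon^2)^{-\lfloor T/2\rfloor/2}\ll1/N.\qedhere\]
\end{proof}

We must also control visits to $0$ that occur before the chain has mixed. Let $r_j(\q)$ be the probability that $\gamma_j(0)$ is nonzero and divisible by $\q$.

\begin{lem}\label{lem:returns}
There is an $\eta_1\in(0,1)$ such that
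\[\Sigma:=\sum_{j=1}^N\sum_{\q\in\cQ_N}\frac{r_j(\q)}q\ll N^{-\eta_1}.\]
\end{lem}

\begin{proof}
For $j\geq T$ we have $r_j(\q)\leq2/q$ by Proposition \ref{prop:mixing}, so these terms contribute $O(1/N)$. Let $j_0=\lfloor\log N/\log d\rfloor$. For $j\leq j_0$, we have $h(\gamma_j(0))\ll d^j\leq N$. A nonzero element of height $O(N)$ has $O(N)$ prime divisors, and $q\geq N^2$, so these terms contribute $O(j_0/N)$.

Finally let $j_0<j<T$. Given $\theta_1,\dots,\theta_{j-j_0}$, the condition $\q|\gamma_j(0)$ places $\theta_{j-j_0+1}\circ\dots\circ\theta_j(0)$ in one residue class. Hence $r_j(\q)^2\leq\Pr[y\equiv y'\bmod\q]$, where $y$ and $y'$ are independent copies of $\gamma_{j_0}(0)$. Lemma \ref{lem:spread} bounds $\Pr[y=y']$, and otherwise $y-y'$ has $O(N)$ prime divisors. By Cauchy--Schwarz,
\[\Big(\sum_{\q\in\cQ_N}\frac{r_j(\q)}q\Big)^2\leq\Lambda\sum_{\q\in\cQ_N}\frac{r_j(\q)^2}q\ll\Lambda\Big(\Lambda e^{-\eta j_0}+\frac1N\Big).\]
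This saves a fixed power of $N$, and there are only $N^{o(1)}$ such $j$.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:primitive})]
Let $\omega_n$ be the number of $\q\in\cQ_N$ dividing $\gamma_n(0)$, and let $\mathcal F_n$ be the $\sigma$-algebra generated by $\theta_1,\dots,\theta_n$. Suppose that $n\geq T$. By Proposition \ref{prop:mixing} for the moduli $q$ and $qq'$,
\[\E[\omega_n\,|\,\mathcal F_{n-T}]=\Lambda\big(1+O(1/N)\big),\qquad
\E[\omega_n^2\,|\,\mathcal F_{n-T}]\leq(\Lambda^2+\Lambda)\big(1+O(1/N)\big).\]
Chebyshev's inequality gives $\Pr[\omega_n=0\,|\,\mathcal F_{n-T}]\leq2/\Lambda$. The random variables
\[I_n=\mathbf 1_{\{\omega_n=0\}}-\Pr[\omega_n=0\,|\,\mathcal F_{n-T}]\]
are bounded by $1$, and $\E[I_nI_{n'}]=0$ when $|n-n'|\geq T$. So $\sum_{n=T}^NI_n$ has second moment at most $2NT$. It follows that
\begin{equation}\label{eq:nohit}
\Pr\Big[\#\{T\leq n\leq N:\omega_n=0\}>3N/\Lambda\Big]\leq2T\Lambda^2/N.
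\end{equation}

Next fix $n$ with $2T\leq n\leq N$. Call $n$ \emph{bad} if $\gamma_1(0),\dots,\gamma_n(0)$ are nonzero, $n$ is fresh, $\omega_n>0$, and there is no simple primitive divisor at level $n$. In that case some $\q\in\cQ_N$ divides $\gamma_n(0)$ and falls into one of three cases.

\smallskip
\emph{Case 1: $\q|\gamma_j(0)$ for some $1\leq j\leq n-T$.} For given $\q$ and $j$, this has probability at most $r_j(\q)\cdot2/q$ by Proposition \ref{prop:mixing}. The total is at most $2\Sigma$.

\smallskip
\emph{Case 2: $\q|\gamma_j(0)$ for some $n-T<j<n$.} Since $\gamma_j$ is injective modulo $\q$, the prime $\q$ divides $\theta_{j+1}\circ\dots\circ\theta_n(0)$. This element is nonzero because $n$ is fresh, and it is independent of $\gamma_j$. As $j\geq T$, the probability for given $\q$ and $j$ is at most $(2/q)\,r_{n-j}(\q)$. The total is again at most $2\Sigma$.

\smallskip
\emph{Case 3: $\q^2|\gamma_n(0)$, and $\q\nmid\gamma_j(0)$ for $1\leq j<n$.} We work modulo $\q^2$, where $z_1,\dots,z_{n-1}$ are units. Let $y_j=\theta_{j+1}\circ\dots\circ\theta_n(0)$, so that $y_0=0=z_0$ and $y_n=0$. If $y_{j-1}=z_{j-1}$, then $y_j^d=\phi(z_j)$, which gives $y_j=z_j$ when $j<n$. For $j=n$ it gives $z_n=0$. By Proposition \ref{prop:mixing} for the modulus $q^2$, the total probability is at most $\sum_{\q\in\cQ_N}2/q^2\ll N^{-2}$.

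\smallskip
By Lemma \ref{lem:returns}, the expected number of bad levels is $O(N^{1-\eta_1})$. Their number therefore exceeds $N/\Lambda$ with probability $O(\Lambda N^{-\eta_1})$. This bound and \eqref{eq:nohit} are summable as $N$ runs over the powers of $2$. By the Borel--Cantelli lemma, for almost every $\gamma$ as in the theorem and all large such $N$, at most $2T+4N/\Lambda$ fresh levels $n\leq N$ lack a simple primitive divisor. The result for general $N$ follows by rounding up to a power of $2$.
\end{proof}

\section{Galois groups in semigroups}\label{sec:galois}
The passage from primitive divisors to maximal levels is standard; see \cite{HJM,Hindes,JonesDensity}. We include the short proof of the version that we use.

\begin{lem}\label{lem:kummer}
Let $d$ be odd, let $\gamma$ be stable, and let $n\geq2$. If level $n$ has a simple primitive divisor, then it is maximal. If it is maximal, then it is fresh.
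\end{lem}

\begin{proof}
We have $\mu_d\subset K_1\subseteq K_{n-1}$. The field $K_n$ is generated over $K_{n-1}$ by $d$th roots of the $d^{n-1}$ elements $\theta_n(0)-\beta$, where $\beta$ runs over the roots of $\gamma_{n-1}$. By Kummer theory, $n$ is maximal exactly when these elements are independent over $\Z/d\Z$ modulo $d$th powers. Their product is $\gamma_n(0)$.

Let $\q$ be a simple primitive divisor. The critical values $\gamma_1(0),\dots,\gamma_{n-1}(0)$ of $\gamma_{n-1}$ are units at $\q$, and $\q\nmid d$. By the chain rule, $\gamma_{n-1}$ is separable modulo $\q$, so $\q$ is unramified in $K_{n-1}$. At a prime above $\q$, therefore, one factor $\theta_n(0)-\beta$ has valuation $1$ and the others have valuation $0$. The Galois group is transitive on the $\beta$, so every factor is singled out by some prime. This proves independence.

If $n$ is not fresh, then $\gamma_n(0)=\gamma_m(0)$ with $m<n$, and $m\geq1$ by stability. The product formula at level $m$ shows that $\gamma_m(0)$ is a $d$th power in $K_m\subseteq K_{n-1}$. So the elements above are dependent.
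\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:main})]
Statement (1) follows from Theorem \ref{thm:primitive} and Lemma \ref{lem:kummer}. For (2), we have $\rho>0$ by Lemma \ref{lem:spread}, and it remains to show that the fresh levels almost surely have density $\rho$. We use the argument of Kesten, Spitzer, and Whitman for the range of a random walk \cite[\S4]{Spitzer}. Since the generators are injective, $n$ is fresh exactly when
\begin{equation}\label{eq:fresh}
\theta_{n-j+1}\circ\dots\circ\theta_n(0)\neq0
\end{equation}
for $1\leq j\leq n$. Extend $(\theta_n)$ to an independent sequence indexed by $\Z$. By the ergodic theorem, the $n$ satisfying \eqref{eq:fresh} for all $j\geq1$ have density $\rho$. Likewise, those satisfying it for $1\leq j\leq J$ have a density that decreases to $\rho$ as $J\to\infty$. Up to finitely many elements, the set of fresh levels lies between these two sets.
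\end{proof}

For the density of prime divisors, we adapt the fixed point method of \cite{HJM,JonesDensity}.

\begin{proof}[(Proof of Corollary \ref{cor:density})]
Since $K$ is countable, we may fix $a$. Let $\q$ be a permutation prime of degree one at which $a$ and the $c_i$ are integral and $c_1-c_2$ is a unit. A closed set of states of the chain $(z_n)$ modulo $\q$ is permuted by each generator, hence is invariant under translation by $c_1-c_2$. So the chain is irreducible, and almost surely $z_n\equiv a$ infinitely often. By Lemma \ref{lem:spread}, almost surely $\gamma_n(a)=0$ only finitely often. Thus all of these primes, which have density $\delta(K,d)$, divide a nonzero term.

It remains to show that the other prime divisors have density zero when $\gamma$ is stable and has infinitely many maximal levels. Give $\Gal(\bigcup_nK_n/K)$ its Haar probability measure, and let $Y_n(\sigma)$ be the number of roots of $\gamma_n$ fixed by $\sigma$. Let $E_n$ be the set of $\sigma$ that fix a nontrivial $d$th root of unity and satisfy $Y_n(\sigma)>0$. The sets $E_n$ decrease; let $\alpha$ be the limit of their measures. For fixed $n$, the polynomial $\gamma_n$ has a root modulo all but finitely many of the primes dividing a nonzero term. By the Chebotarev density theorem, it suffices to prove that $\alpha=0$.

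Suppose that $\alpha>0$. By transitivity $Y_{n-1}$ has mean one, so the part of $E_{n-1}$ on which $Y_{n-1}\leq2/\alpha$ has measure at least $\alpha/2$. Let $n$ be maximal and condition on $\sigma|_{K_{n-1}}$, with $\sigma\in E_{n-1}$. Above each fixed root of $\gamma_{n-1}$ lie $d$ roots of $\gamma_n$, which we index by $\Z/d\Z$. On them $\sigma$ acts by $j\mapsto ej+t$, where $e$ is the exponent by which $\sigma$ acts on $\mu_d$. The shifts $t$ for the different fixed roots are independent and uniform. Each such map has no fixed point with probability $1-1/\gcd(e-1,d)\geq2/3$. So $E_{n-1}\smallsetminus E_n$ has measure at least $(\alpha/2)(2/3)^{2/\alpha}$, which cannot happen infinitely often.
\end{proof}

We finish with stability over $\Q$. Call a rational number a \emph{power} if it is a $p$th power in $\Q$ for some prime $p|d$. Following Danielson and Fein \cite{DF}, we exclude powers from a critical orbit by means of generalized Fermat equations.

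\begin{lem}\label{lem:fermat}
Let $d\geq3$ be odd and let $f(x)=x^d+c$ with $c\in\Q^\times$. Then $f^n(0)$ is not a power for any $n\geq2$.
\end{lem}

\begin{proof}
Write $c=a/b$ in lowest terms with $b>0$. By induction $f^n(0)=au_n/b^{d^{n-1}}$, where
\[u_1=1,\qquad u_n=a^{d-1}u_{n-1}^d+b^{d^{n-1}-1},\]
and each $u_n$ is positive and prime to $ab$. Suppose that $n\geq2$ and that $f^n(0)$ is a $p$th power with $p|d$. Then $a=a_0^p$ and $u_n=Y^p$ for some integers $a_0$ and $Y$. With $X=a_0^{d-1}u_{n-1}^{d/p}$ and $2r=d^{n-1}-1$, we obtain
\[Y^p-X^p=b^{2r}\]
in nonzero, pairwise coprime integers. Darmon and Merel \cite{DM} proved that $x^p+y^p=z^2$ has no such solution for $p\geq5$. Bennett, Chen, Dahmen, and Yazdani \cite{BCDY} proved that $x^3+y^3=z^{2r}$ has no such solution for $r\geq2$. This leaves $d=3$ and $n=2$, where $(Y/a_0^2,b/a_0^3)$ lies on $y^2=x^3-1$. The only affine rational point of this elliptic curve is $(1,0)$, a contradiction.
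\end{proof}

The prefix $f^N\circ g^N$ in the next proof is the one used in \cite{DHabc,DHint}.

\begin{proof}[(Proof of Theorem \ref{thm:Q})]
Let $f$ be an irreducible generator, so that $f(0)$ is not a power. Let $F$ be the set of fixed points of $f$ that are powers. There is a generator $g\neq f$ with $g(0)\notin F$. Indeed, a second irreducible generator has this property, and if $s\geq5$ we use instead that $f(x)-x$ has at most three real roots.

Choose $S$ so that the $c_i$ are $S$-integers. By the finiteness statement for \eqref{eq:thue}, the set $E$ of powers in $f(\mathfrak o_{\Q,S})$ is finite. If $z\in\Q$ and $f^N(z)\in E$, then the canonical height of $z$ for $f$ is $O(d^{-N})$. For $N$ large, Northcott's theorem then forces $z$ to be preperiodic. Since $f$ is increasing on $\mathbb R$, such a point is fixed. The same reasoning applies to $g$ and $F$. We may thus choose $N\geq1$ so that, for all $z\in\Q$,
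\begin{equation}\label{eq:prefix}
f^N(z)\in E\ \Longrightarrow\ z\in F,\qquad\qquad g^N(z)\in F\ \Longrightarrow\ g(z)=z.
\end{equation}
As $f$ and $g$ have no common fixed point, the second implication shows that $g^N(\Q)$ is disjoint from $F$. Moreover $g^j(0)\notin F$ for all $j\geq1$. This holds by the choice of $g$ if $j=1$ or $g(0)=0$, and by Lemma \ref{lem:fermat} otherwise.

Let $\gamma$ be any sequence that begins with $N$ copies of $f$ followed by $N$ copies of $g$. For $1\leq n\leq N$, the value $\gamma_n(0)=f^n(0)$ is not a power, by the choice of $f$ and Lemma \ref{lem:fermat}. For $n>N$, we have $\gamma_n(0)=f^N(z)$ for an $S$-integer $z\notin F$, so $\gamma_n(0)$ is not a power by \eqref{eq:prefix}.

Suppose that $\gamma_{n-1}$ is irreducible, with root $\beta$, and that $\gamma_n$ is reducible. Since $d$ is odd, Capelli's theorems show that $\theta_n(0)-\beta$ is a $p$th power in $\Q(\beta)$ for some prime $p|d$. Its norm $\gamma_n(0)$ is then a power, which we have excluded. Hence $\gamma$ is stable. Such sequences have positive probability, and Theorem \ref{thm:main} completes the proof.
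\end{proof}

\end{document}
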